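\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\mg}{\mathrm{mg}}
\newcommand{\cnt}{\mathrm{cnt}}
\newcommand{\ARO}{\textsf{ARO}}
\newcommand{\mypara}[1]{\medskip\noindent\textbf{#1}.\quad}

\title{The Communication Complexity of Maximin Winners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study elections in which each of $n$ voters knows only her own ranking of $m$ candidates, and ask how many bits the voters must send before a winner can be named. In 2005, Conitzer and Sandholm answered this question for the common voting rules, with two exceptions. One of them, instant-runoff voting, was settled in 2026. For the other, Maximin, the bounds have remained $\Omega(nm)$ and $O(nm\log m)$. We show that the answer is $\Theta(nm\log m)$, so collecting all the ballots is optimal up to a constant factor. The lower bound holds even for randomized protocols, and it assumes no relation between $n$ and $m$. It cannot be obtained from a fooling set, because a Maximin winner can be verified with $O(nm+m\log m)$ bits. We prove the same bound for Schulze, Ranked Pairs and Split Cycle, and for deciding whether a weak Condorcet winner exists.
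\end{abstract}

\section{Introduction}

Many voting rules are defined on complete rankings, but a complete ranking is a lot to ask of a voter. Think of an association that must choose one of several hundred proposals. Instead of collecting a full ballot from every member, it could ask a few questions, look at the answers, and decide what to ask next. For some rules this saves a great deal. A Condorcet winner, for example, can be found by a knockout tournament followed by a check of the survivor, at a cost of about two bits per voter and candidate.

When there is no Condorcet winner, a classical choice is the candidate whose worst head-to-head result is the least bad. This is the Maximin rule, also called the Simpson--Kramer rule. It looks as if it should be almost as cheap. To be convinced of the outcome, we need only the contests of the winner and one bad contest for each rival. The question is whether these few contests can be \emph{found} cheaply.

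Conitzer and Sandholm~\cite{CS05} determined the communication complexity of a list of common rules, for $n$ voters and $m$ candidates. Their bounds match for every rule on the list except single transferable vote (instant-runoff voting) and Maximin. De Panafieu, Durand and Lang~\cite{PDL26} recently closed the first gap. For Maximin, the best bounds we know of are still those of~\cite{CS05}, namely $\Omega(nm)$ and the trivial $O(nm\log m)$.

In this paper we close this last gap: \emph{computing a Maximin winner takes $\Theta(nm\log m)$ bits}. The lower bound holds for every $n\ge84$ and every sufficiently large $m$. It holds even if the voters share random coins, hear all messages, may err with probability $1/3$, and may break ties as they wish.

Our proof has parallels in the work of Filtser and Talmon~\cite{FT19} on monitoring distributed elections. They treat head-to-head contests as frequency counts. For a lower bound, they use a conjunction of many tests, each asking whether all counts stay within a quota. Such a test is hard because, when counts meet their quota exactly, mixing two inputs pushes some count over it. We find inside Maximin a conjunction of \emph{negated} quota tests: every rival of the winner must have some count that exceeds its quota. This conjunction has short certificates, so fooling sets do not apply. We use a probabilistic argument, which shows that a cheap protocol hardly notices when one player's item is moved onto a full counter.

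The proof has two by-products. First, it applies to Split Cycle and all its refinements, including Schulze and Ranked Pairs. Second, it shows that ties matter: for even $n$, deciding whether some candidate \emph{beats or ties} all others takes $\Theta(nm\log m)$ bits, while $O(nm)$ bits decide whether some candidate \emph{beats} all others.

\subsection{Related Work}

We first discuss communication in voting, and then the sources of our tools.

\mypara{Communication complexity of voting rules}
The lower bounds of~\cite{CS05}, including the bound $\Omega(nm\log m)$ for Borda, Copeland and Ranked Pairs, come from fooling sets. So does the bound $\Omega(n\log^2m)$ for instant-runoff voting~\cite{PDL26}. Such arguments apply to nondeterministic protocols but not, in general, to protocols with bounded error. Conitzer and Sandholm already noted that nondeterminism helps for Maximin; see Remark~\ref{rem:nondet}. Service and Adams~\cite{SA12} study approximate winners. Compilation complexity~\cite{CLMR09,XC10} measures the size of one message that summarizes part of the electorate.

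\mypara{Distributed monitoring and sampling}
Filtser and Talmon~\cite{FT19} track approximate winners while votes arrive at several sites. Their \emph{No Strict Majority} problem, which is the quota test mentioned above, gives a deterministic lower bound for Approval. They do not treat the one-time exact problem studied here. Dey and Bhattacharyya~\cite{DB15} predict winners from samples when the margin of victory is large.

\mypara{Information complexity}
We use the conditional information and cut-and-paste methods of Bar-Yossef, Jayram, Kumar and Sivakumar~\cite{BJKS04}. Jayram, Kumar and Sivakumar~\cite{JKS03} applied these to the two-party Tribes function, a conjunction of disjunctions whose certificates are also short. Lemma~\ref{lem:teams} adapts their argument, and our bound for few voters is their theorem combined with a table lookup. Chattopadhyay and Mukhopadhyay~\cite{CM15} extend the Tribes bound to many players with private channels, which is a different model from ours.

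A two-party reduction cannot handle many voters, since one party can send all its head-to-head counts in $O(m^2\log n)$ bits. Our main new work is in this regime (Lemmas~\ref{lem:many} and~\ref{lem:collision}). There we charge small groups of players one at a time, in the spirit of the symmetrization of Phillips, Verbin and Zhang~\cite{PVZ12}.

\section{Preliminaries}

We define the voting rules and the model, and then recall some standard facts. Logarithms are to base $2$, and $[n]=\{1,\dots,n\}$.

\subsection{Elections and Voting Rules}

An election has $m$ candidates and $n$ voters. Each ballot is a linear order of the candidates. The \emph{margin} $\mg(x,y)$ is the number of voters who prefer $x$ to $y$ minus the number who prefer $y$ to $x$. A voting rule assigns a nonempty set of winners to every election.

\mypara{Maximin}
The score of $x$ is $\min_{y\ne x}\mg(x,y)$, and the winners are the candidates of highest score.

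\mypara{Split Cycle, Schulze, and Ranked Pairs}
The \emph{strength} of a path $x_0,\dots,x_\ell$ is $\min_j\mg(x_{j-1},x_j)$. A candidate $x$ is \emph{immune} if, for every $y$ with $\mg(y,x)>0$, some path from $x$ to $y$ has strength at least $\mg(y,x)$. Split Cycle~\cite{HP23} elects exactly the immune candidates.

Schulze~\cite{Sch11} elects $x$ if, for every $y$, the strongest path from $x$ to $y$ is at least as strong as every path from $y$ to $x$. Ranked Pairs~\cite{Tid87} goes through the ordered pairs by decreasing margin, keeps each pair that creates no cycle, and elects the source of the resulting graph. It follows from these definitions that both rules elect only immune candidates.

\mypara{Weak Condorcet winners}
A candidate $x$ is a \emph{weak Condorcet winner} if $\mg(x,y)\ge0$ for all $y\ne x$.

\subsection{Our Model of Computation}

Each player knows only her own input; in an election, the players are the voters. They share random coins and write bits on a public board. The board and the coins determine who writes next, when the protocol stops, and what it outputs. The \emph{cost} is the largest number of bits that can be written, and the final content of the board is the \emph{transcript} $\Pi$. On every legal input, the output must be correct with probability at least $2/3$. For a voting rule, any winner is a correct output.

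This model includes the deterministic protocols of~\cite{CS05}, with any fixed tie-breaking order and with free messages from a center. Since a ballot can be written with $O(m\log m)$ bits, every rule has a deterministic protocol of cost $O(nm\log m)$.

We will often use the \emph{rectangle property}~\cite{KN97}: in a deterministic protocol, the inputs that lead to a given transcript form a product set, with one factor for each player.

\subsection{Useful Results from Information Theory}

We write $\Delta(\cdot,\cdot)$ for total variation distance. It is jointly convex, and it does not increase when the same random map is applied to both arguments. The next fact is standard~\cite{CT06}; its second part follows from Pinsker's inequality.

\begin{fact}\label{fact:info}
(a) If $X_1,\dots,X_N$ are independent given $Z$, then $\sum_iI(X_i;Y\mid Z)\le H(Y\mid Z)$.
(b) If $B$ is a uniform bit and $Q_\beta$ is the law of $Y$ given $B=\beta$, then $\Delta(Q_0,Q_1)^2\le2I(B;Y)$.
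\end{fact}

The following is a form of the cut-and-paste lemma of~\cite{BJKS04}.

\begin{fact}\label{fact:cut}
If four distributions satisfy $P_{00}(\omega)P_{11}(\omega)=P_{01}(\omega)P_{10}(\omega)$ for every outcome $\omega$, then $\Delta(P_{00},P_{11})\le\sqrt{2\Delta(P_{01},P_{10})}$.
\end{fact}

\begin{proof}
The quantity $F(P,Q)=\sum_\omega\sqrt{P(\omega)Q(\omega)}$ satisfies $1-\Delta(P,Q)\le F(P,Q)\le\sqrt{1-\Delta(P,Q)^2}$. It has the same value on the two pairs.
\end{proof}

\section{Lower Bound Techniques}

This section describes three general steps: writing counters as ballots, forming a conjunction of quota tests, and reducing the hardness of that conjunction to a statement about hiding a single overload.

\subsection{From Frequencies to Ballots}

A ballot is cancelled by its reverse. If the reversal spares a few chosen pairs, then the two ballots add to the margins of those pairs alone. This device goes back to McGarvey~\cite{McG53} and to Erd\H{o}s and Moser~\cite{EM64}.

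\begin{lemma}\label{lem:ballots}
Let $U_1,W_1,\dots,U_\ell,W_\ell$ be pairwise disjoint sets of candidates. There are two ballots which together add $2$ to $\mg(u,u')$ for every $j$ and every $(u,u')\in U_j\times W_j$, and which cancel on every other unordered pair of candidates.
\end{lemma}

\begin{proof}
Let $Z$ be the set of the remaining candidates. Fix an order inside each set, and let a bar denote the reverse order. Take the ballots
\[
U_1\succ W_1\succ\dots\succ U_\ell\succ W_\ell\succ Z
\qquad\text{and}\qquad
\overline{Z}\succ\overline{U_\ell}\succ\overline{W_\ell}\succ\dots\succ\overline{U_1}\succ\overline{W_1}.
\]
They agree exactly on the pairs in the sets $U_j\times W_j$.
\end{proof}

\begin{example}
The ballots $d_1\succ c_1\succ c_3\succ d_2\succ c_2$ and $d_2\succ c_2\succ d_1\succ c_3\succ c_1$ add $2$ to each of $\mg(d_1,c_1)$, $\mg(d_2,c_2)$ and $\mg(d_1,c_3)$. They act as one item of type $d_1$ in stream $c_1$, one of type $d_2$ in stream $c_2$, and one of type $d_1$ in stream $c_3$. Thus two voters can place one item in each of many streams.
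\end{example}

\subsection{Conjunctions of Quota Tests}

A $0/1$ matrix is \emph{blocky}~\cite{HHH23} if its ones form all-one submatrices, no two of which share a row or a column. A \emph{signed blocky} matrix is a blocky matrix or the negative of one. A row is \emph{overloaded} if it has a positive entry.

\begin{definition}[All Rows Overloaded]
In the problem $\ARO_{p,r,w}$, each of $p$ players holds a signed blocky matrix with $r$ rows and $w$ columns. It is promised that all entries of the sum $M$ of these matrices are at least $-1$. The answer is $1$ if every row of $M$ is overloaded, and $0$ otherwise.
\end{definition}

One may think of the positive matrices as items and of the negative ones as quotas. Our main technical result is the following; its proof is in Section~\ref{sec:aro}.

\begin{theorem}\label{thm:aro}
There are constants $\gamma>0$ and $w_0$ such that, for all $p\ge6$, $r\ge1$ and $w\ge w_0$, every randomized protocol for $\ARO_{p,r,w}$ has cost at least $\gamma\,pr\log w$.
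\end{theorem}

\subsection{Hidden Overloads}

A \emph{row design} consists of a team of players and a set of columns. Each player has a sign and a family of pairwise disjoint sets of columns, one of which may be empty. In a row, she holds one set from her family and contributes its indicator vector, multiplied by her sign. Over any number of rows, her contributions form a signed blocky matrix.

The design also specifies two distributions $\mu$ and $\mu^*$ of the team's input in one row. Under both, every entry of the summed row is at least $-1$. Under $\mu$ the row is never overloaded, and under $\mu^*$ it is always overloaded.

Consider a deterministic protocol in which the team holds $r$ rows. Let $\Delta_c$ be the distance between two laws of its transcript. In the first, all rows are drawn independently from $\mu$. In the second, row $c$ is drawn from $\mu^*$ instead.

\begin{definition}
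A row design is \emph{$h$-hiding} if, for every $r$ and every deterministic protocol on $r$ rows with cost at most $K$,
\[
\sum_{c=1}^r\Delta_c\le\frac{r}{200}+\frac Kh .
\]
\end{definition}

Hiding concerns inputs with no overloaded row. For a conjunction we need inputs in which all other rows are overloaded. We pass from one to the other by using two teams.

\begin{lemma}\label{lem:teams}
If some $h$-hiding row design has at most $p/2$ players and at most $w/2$ columns, then every randomized protocol for $\ARO_{p,r,w}$ has cost more than $rh/400$.
\end{lemma}

\begin{proof}
Take two copies of the design, called teams $1$ and $2$, with disjoint players and disjoint columns. Unused players and columns get zeros. Suppose that a protocol has cost $K\le rh/400$, and let $\rho$ denote its coins.

Choose $\sigma\in\{1,2\}^r$ uniformly. In the \emph{base experiment}, team $\sigma_c$ draws row $c$ from $\mu^*$ and the other team draws it from $\mu$, with all draws independent. For a row $c$ and bits $\alpha,\beta$, change the experiment in row $c$ only: team $1$ uses $\mu^*$ if $\alpha=1$ and $\mu$ if $\alpha=0$, and team $2$ does the same according to $\beta$. Let $P^c_{\alpha\beta}$ be the resulting law of $(\rho,\sigma_{-c},\Pi)$.

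All these inputs satisfy the promise. The answer is $0$ when $\alpha=\beta=0$ and $1$ when $\alpha=\beta=1$. Hence
\begin{equation}\label{eq:far}
\Delta(P^c_{00},P^c_{11})\ge1/3\qquad\text{for every }c.
\end{equation}
Given $(\rho,\sigma_{-c})$, the inputs of the two teams are independent. By the rectangle property, $P^c_{\alpha\beta}(\omega)$ is a factor depending on $(\alpha,\omega)$ times a factor depending on $(\beta,\omega)$. So Fact~\ref{fact:cut} applies to these four laws.

In the base experiment, fix $\rho$, $\sigma$, the whole input of team $1$, and the input of team $2$ in the rows with $\sigma_c=2$. What remains is a deterministic protocol of cost at most $K$ for team $2$. It acts on the rows with $\sigma_c=1$, which are independent draws from $\mu$. Let $\Delta_c$ be its distances, and put $\Delta_c=0$ when $\sigma_c=2$.

The law $P^c_{10}$ is that of the base experiment conditioned on $\sigma_c=1$. The law $P^c_{11}$ arises from it when team $2$ redraws row $c$ from $\mu^*$. Therefore $\Delta(P^c_{10},P^c_{11})\le\E[\Delta_c\mid\sigma_c=1]=2\,\E[\Delta_c]$. On average $r/2$ rows have $\sigma_c=1$, so the hiding property gives
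\[
\sum_c\Delta(P^c_{10},P^c_{11})\le2\Big(\frac r{400}+\frac Kh\Big)\le\frac r{100}.
\]
By symmetry, the same bound holds with $P^c_{01}$ in place of $P^c_{10}$. Thus some row $c$ has $\Delta(P^c_{01},P^c_{10})\le1/50$. Fact~\ref{fact:cut} now gives $\Delta(P^c_{00},P^c_{11})\le1/5$, contradicting~\eqref{eq:far}.
\end{proof}

\section{Tight Bounds for Voting Rules}

Table~\ref{tab:results} lists our bounds. Throughout this section $n\ge84$, the number $m$ exceeds a suitable absolute constant, and the implied constants are absolute. All upper bounds come from writing down the ballots, so we prove only the lower bounds.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
\textbf{Problem} & \textbf{In~\cite{CS05}, deterministic} & \textbf{Here, also randomized}\\
\hline
Maximin & $\Omega(nm)$ and $O(nm\log m)$ & $\Theta(nm\log m)$\\
Schulze, Split Cycle & not treated & $\Theta(nm\log m)$\\
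Ranked Pairs & $\Theta(nm\log m)$ & $\Theta(nm\log m)$\\
Weak Condorcet winner ($n$ even) & not treated & $\Theta(nm\log m)$\\
\hline
\end{tabular}
\caption{Communication in bits, for $n$ voters and $m$ candidates.}
\label{tab:results}
\end{table}

One construction serves all the rules. Put
\[
p=\lfloor(n-36)/8\rfloor\ge6,\qquad r=\lfloor(m-1)/2\rfloor,\qquad w=m-1-r.
\]
By Theorem~\ref{thm:aro}, solving $\ARO_{p,r,w}$ costs $\Omega(nm\log m)$ bits. Given an instance with sum $M$, take one candidate for each row $c$, one for each column $d$, and one special candidate $a$.

Each player simulates eight voters. She applies Lemma~\ref{lem:ballots} to the blocks of her matrix, with the columns of a block as $U_j$ and its rows as $W_j$ if her sign is positive, and the other way round if it is negative. She casts four copies of the two ballots. Together, these voters contribute $8M(c,d)$ to $\mg(d,c)$ and nothing to any other pair.

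Let $\theta\in\{0,8\}$ be a parameter. Using Lemma~\ref{lem:ballots} again, add $3\theta+12\le36$ fixed voters so that, for all rows $c$ and columns $d$,
\begin{equation}\label{eq:margins}
\mg(a,d)=\theta+8,\qquad\mg(d,c)=\theta+8M(c,d),\qquad\mg(c,a)=\theta+4.
\end{equation}
Any two row candidates tie, and so do any two column candidates. Complete the electorate with fixed pairs of opposite ballots. If $n$ is odd, add one more fixed ballot, which changes each margin by $1$. We call this election $E_\theta$. The players can run any voting protocol on $E_\theta$ at no extra cost.

\subsection{Maximin}

\begin{theorem}\label{thm:maximin}
The deterministic and the randomized communication complexity of finding a Maximin winner are both $\Theta(nm\log m)$.
\end{theorem}

\begin{proof}
Use $E_8$. By~\eqref{eq:margins}, the score of $a$ is between $-13$ and $-11$. Every column candidate and every overloaded row has score at most $-15$. A row that is not overloaded has score at least $-9$.

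So if all rows are overloaded, then $a$ is the only winner, and otherwise $a$ is not a winner. Any winner therefore reveals the answer to $\ARO_{p,r,w}$.
\end{proof}

\begin{remark}\label{rem:nondet}
A prover can name the winner $x$ and, for each other candidate $y$, an opponent against which $y$ does worst. Each voter then reports at most $2(m-1)$ comparisons. These give the score of $x$ and upper bounds on all other scores, which certifies the outcome. Hence the nondeterministic complexity of Maximin is $O(nm+m\log m)$, and no fooling set proves more. For $n\ge\log m$, Theorem~\ref{thm:maximin} shows that finding the winner costs a factor $\Omega(\log m)$ more than verifying it.
\end{remark}

\subsection{Rules That Elect Immune Candidates}

\begin{theorem}
For every rule that elects only immune candidates, the randomized communication complexity of finding a winner is $\Theta(nm\log m)$. In particular, this holds for Split Cycle, Schulze and Ranked Pairs.
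\end{theorem}

\begin{proof}
Use $E_8$. Since $M(c,d)\ge-1$, a margin of $15$ or more can only go from $a$ to a column or from a column to a row. These margins form no cycle. If all rows are overloaded, then every candidate other than $a$ loses some contest by at least $15$, and hence is not immune. So $a$ is the only winner.

If a row $c$ is not overloaded, then $\mg(c,a)\ge11$, while every path ending at $c$ has strength at most $9$. So $a$ is not immune and is not a winner.
\end{proof}

\subsection{Weak Condorcet Winners}

\begin{theorem}
For even $n$, the randomized communication complexity of deciding whether a weak Condorcet winner exists is $\Theta(nm\log m)$. The same holds for finding a winner under any rule that elects only weak Condorcet winners whenever one exists.
\end{theorem}

\begin{proof}
In $E_0$, the weak Condorcet winners are exactly the rows that are not overloaded. This proves the first claim. For the second, find a winner and then spend $n(m-1)$ further bits to check whether it is a weak Condorcet winner. This decides existence, and the extra cost is of lower order.
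\end{proof}

\section{Lower Bound for All Rows Overloaded}\label{sec:aro}

We give two row designs, one for few players and one for many. Theorem~\ref{thm:aro} is deduced from them at the end of the section.

\subsection{Few Players}

With few players, there are enough columns to give each pair of players a lookup table for set intersection.

\begin{lemma}\label{lem:few}
For all $k,b\ge1$, there is an $\Omega(kb)$-hiding row design with $2k+1$ players and at most $k4^b$ columns.
\end{lemma}

\begin{proof}
The columns are the triples $(j,u,v)$ with $j\in[k]$, $u,v\subseteq[b]$ and $u\cap v\ne\emptyset$. For each $j$ there are two positive players, with inputs $u_j,v_j\subseteq[b]$. The first holds the columns $(j,u_j,\cdot)$ and the second holds the columns $(j,\cdot,v_j)$. One negative player holds all columns. The entries of the summed row are at least $-1$, and the row is overloaded exactly when $u_j\cap v_j\ne\emptyset$ for some $j$.

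View the input of a row as $kb$ positions $e$, each with a bit $U_e$ of some $u_j$ and the corresponding bit $V_e$ of $v_j$. Under $\mu$, independently at each position, a fair coin $S_e$ chooses one of the two bits to be $0$, and the other bit is uniform. To obtain $\mu^*$, also set both bits to $1$ at one uniformly random position.

Fix a deterministic protocol of cost at most $K$ on $r$ rows drawn from $\mu$. For each of the $rkb$ positions, put $I_e=I(U_eV_e;\Pi\mid S)$. By Fact~\ref{fact:info}(a), $\sum_eI_e\le K$.

Let $Q_{\alpha\beta}$ be the law of $(S_{-e},\Pi)$ when $(U_e,V_e)$ is set to $(\alpha,\beta)$. Fact~\ref{fact:info}(b), applied to each value of $S_e$, gives
\[
\Delta(Q_{00},Q_{10})^2+\Delta(Q_{00},Q_{01})^2\le4I_e.
\]
In particular, $\Delta(Q_{01},Q_{10})\le4I_e^{1/2}$. Given $S_{-e}$, the players' inputs are independent, so the rectangle property and Fact~\ref{fact:cut} give $\Delta(Q_{00},Q_{11})\le3I_e^{1/4}$. Hence each of $Q_{00},Q_{01},Q_{10}$ is within distance
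\[
2I_e^{1/2}+3I_e^{1/4}\le\frac1{200}+\kappa I_e
\]
of $Q_{11}$, where $\kappa$ is an absolute constant. By convexity, $\Delta_c$ is at most the average of this bound over the positions of row $c$. Thus $\sum_c\Delta_c\le r/200+\kappa K/(kb)$.
\end{proof}

\subsection{Many Players}

With many players the columns must be shared. Each player will hold a single column in each row, and we must show that she has to pay for naming it. The reason is that a protocol which learns little about the players' values cannot detect that two of them coincide. The next lemma makes this precise; it is proved in Appendix~\ref{app:collision}.

\begin{lemma}\label{lem:collision}
Let $A$ be a set of $t\ge16$ players and let $V$ be a set of $v\ge t^3/4$ values. For each $x\in V^A$, let $\Pi(x)$ be a random message with finitely many possible values, whose law has the form
\[
\Pr[\Pi(x)=\tau]=\prod_{i\in A}f_i(\tau,x_i),\qquad f_i\ge0.
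\]
Choose $(X,S)$ uniformly among the pairs in which $S=(S_i)_{i\in A}$ is a family of disjoint $t$-element subsets of $V$ and $X_i\in S_i$ for all $i$. Obtain $X^*$ from $X$ by choosing a uniformly random ordered pair $(i,j)$ of distinct players and replacing $X_j$ by $X_i$. With $J=\sum_{i\in A}I(X_i;\Pi(X)\mid S)$, we have
\[
\Delta\big(\Pi(X),\Pi(X^*)\big)\le\frac{8J/t+19}{\log t}.
\]
\end{lemma}

When the players greatly outnumber the columns, coincidences are everywhere. We choose the quotas at random so that, within \emph{each} small group of players, one new coincidence is enough to overload the row.

\begin{lemma}\label{lem:many}
Let $s$ be sufficiently large, let $q=s^3$, and let $k\ge q$ be a multiple of $s$. There is a $(k\log s)/64$-hiding row design with $2k+q$ players and $q$ columns.
\end{lemma}

\begin{proof}
\emph{The design.}
There are $k$ positive players, divided into groups of size $s$. Player $i$ holds one column $x_i\in[q]$. Let $\cnt(d)$ be the number of these players who hold $d$.

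The other $k+q$ players are negative, and each holds one column or none. They encode a quota vector $z\in\mathbb Z_{\ge0}^q$ of total at most $k+q$: list each column $d$ exactly $z(d)$ times, in increasing order, and hand out the list in order. The summed row is $\cnt-z$.

Under $\mu$, each group independently chooses a uniformly random injection of its members into $[q]$. Independently, choose $\xi\in\{0,1\}^q$ uniformly, and set $z=\cnt+\xi$. The summed row is $-\xi$, so it is not overloaded.

For a group $G$, let $\cnt_{-G}$ count only the players outside $G$, and define
\[
z'=z-\cnt_{-G},\qquad A=\{i\in G:\xi(x_i)=0\},\qquad V=\{d:z'(d)=1\}.
\]
We call the members of $A$ \emph{active}. The \emph{view} of $G$ is $(z,A,(x_i)_{i\notin A})$. It determines $V$.

\emph{Given the view, $(x_i)_{i\in A}$ is a uniformly random injection of $A$ into $V$.} To see this, note that $z'$ equals $\xi$ plus the indicator of the columns held by $G$. So the inactive members of $G$ occupy exactly the columns with $z'=2$, and the active members occupy columns of $V$. Conversely, each injection of $A$ into $V$ determines one outcome $(x,\xi)$ with the given view. All outcomes are equally likely, which proves the claim.

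Call the view \emph{good} if $|A|\ge s/4$ and $|V|\ge q/4$. The sizes $|A|$ and $|V|$ have laws $\mathrm{Bin}(s,1/2)$ and $\mathrm{Bin}(q,1/2)$. By Chebyshev's inequality, the view is bad with probability at most $8/s$.

To sample from $\mu^*$, first sample from $\mu$ and choose a uniformly random group $G$. If its view is good, choose a uniformly random ordered pair $(i,j)$ of distinct active players and replace $x_j$ by $x_i$. This changes two zeros of the summed row to $1$ and $-1$. If the view is bad, replace $z$ by $0$. In both cases the row is overloaded and its entries are at least $-1$.

\medskip\noindent\emph{The information revealed by one group.}
Fix a deterministic protocol of cost at most $K$ on $r$ rows drawn from $\mu$. Let $K_G$ be the expected number of bits written by members of $G$, so that $\sum_GK_G\le K$. Fix $G$, and let $W$ consist of its views in all rows.

For each row $c$, independently, define a variable $S^c$. If the view is good, with $|A|=t$, let $S^c$ be a uniformly random family of disjoint $t$-element sets $S^c_i\subseteq V$, for $i\in A$, subject to $x_i\in S^c_i$. If the view is bad, let $S^c$ be the whole input of that row. Write $S=(S^c)_c$.

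Given $W$ and $S$, only the active entries of the good rows are still random. They are independent, and each is uniform on its set $S^c_i$. All inputs outside $G$ are fixed. Hence the transcript is determined by the string of bits written by $G$, and these strings form a prefix-free set. It follows that $H(\Pi\mid W,S)\le K_G$.

Let $x_i^c$ denote the entry of player $i$ in row $c$, and put $J_{c,G}=\sum_{i\in G}I(x^c_i;\Pi\mid W,S)$. By Fact~\ref{fact:info}(a),
\begin{equation}\label{eq:group}
\sum_cJ_{c,G}\le K_G.
\end{equation}

\medskip\noindent\emph{The effect of one overload.}
Let $\Delta_{c,G}$ be defined as $\Delta_c$, except that the group chosen by $\mu^*$ is $G$. Condition on $W$ and on $(S^{c'})_{c'\ne c}$, all taken before row $c$ is modified, and suppose that the view in row $c$ is good.

The entries in the other rows are now independent across players, and independent of row $c$ and $S^c$. By the rectangle property, the law of the transcript, as a function of the active entries of row $c$, has the product form required in Lemma~\ref{lem:collision}. The factors of the remaining players can be absorbed into one of the $f_i$. The active entries and $S^c$ are distributed as $(X,S)$ in that lemma, and $\mu^*$ modifies the entries as the lemma does.

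For $s\ge64$ we have $t\ge s/4\ge16$, $\log t\ge\frac12\log s$, and $|V|\ge s^3/4\ge t^3/4$. Apply the lemma and average over the conditioning, bounding the distance by $1$ for bad views. This gives
\[
\Delta_{c,G}\le\frac8s+\frac{64J_{c,G}/s+38}{\log s}.
\]
By convexity, $\Delta_c\le\frac sk\sum_G\Delta_{c,G}$. Summing over $c$ and using~\eqref{eq:group}, we obtain
\[
\sum_c\Delta_c\le r\Big(\frac8s+\frac{38}{\log s}\Big)+\frac{64K}{k\log s}.
\]
For sufficiently large $s$, the coefficient of $r$ is at most $1/200$.
\end{proof}

It remains to choose the parameters.

\begin{proof}[Proof of Theorem~\ref{thm:aro}]
If $p\le\sqrt w$, use Lemma~\ref{lem:few} with $k=\lfloor(p-2)/4\rfloor\ge1$ and $b=\lfloor(\log w)/4\rfloor$. The design has $2k+1\le p/2$ players and at most $k4^b\le w/4$ columns.

If $p>\sqrt w$, put $s=\lfloor w^{1/6}/2\rfloor$, so that $q=s^3\le\sqrt w/8<p/8$. Let $k$ be the largest multiple of $s$ that is at most $p/8$. Then $k\ge q$ and $k\ge p/16$. For large $w$, Lemma~\ref{lem:many} gives a design with $2k+q\le p/2$ players and $q\le w/2$ columns.

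In both cases the design is $\Omega(p\log w)$-hiding, and Lemma~\ref{lem:teams} completes the proof.
\end{proof}

\section{Discussion and Outlook}

We have shown that neither interaction nor randomness saves more than a constant factor when computing a Maximin winner. Together with~\cite{PDL26}, this closes both gaps left in~\cite{CS05}. We end with a comment on exactness and with some open questions.

\subsection{Exact and Approximate Winners}

Our hard elections are extremely close, and for large electorates this is unavoidable. A sample of $O(\epsilon^{-2}\log m)$ ballots estimates all margins to within $\epsilon n$ with high probability~\cite{DB15,FT19}. So a randomized protocol can find a candidate whose score is within $2\epsilon n$ of the best, at a cost that does not depend on $n$.

\subsection{Future Directions}

\subsubsection{Constants}
We made no attempt to optimize constants, and the threshold on $m$ given by our proof is very large. The results therefore leave room for useful savings when there are few candidates.

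\subsubsection{Deterministic Approximation}
Sampling is not available to deterministic protocols. It would be interesting to determine their cost for approximating the best Maximin score to within $\epsilon n$, as a function of $\epsilon$.

\subsubsection{More Rules}
Lemma~\ref{lem:many} is about counters and quotas, and does not involve any particular rule. Instant-runoff voting compares counters in successive rounds, so the lemma may help extend the bound of~\cite{PDL26} to randomized protocols.

\appendix

\section{Proof of Lemma~\ref{lem:collision}}\label{app:collision}

We first show that, after the message, a typical player's value is still spread over many possibilities. We then show that these sets of possibilities must overlap, so that the message is about as likely to arise from an input with a coincidence.

\begin{proof}[Proof of Lemma~\ref{lem:collision}]
Let $Y$ be uniform on $V^A$, and obtain $Y^*$ from $Y$ in the same way as $X^*$ from $X$. By symmetry, $X$ is a uniformly random injection. So it is distributed as $Y$ conditioned on an event of probability at least $1-\eta$, where
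\[
\eta=\frac{t^2}{2v}\le\frac2t\le\frac18.
\]
Hence $\Delta(X,Y)\le\eta$ and $\Delta(X^*,Y^*)\le\eta$. Moreover, the law of $X$ is pointwise at most twice that of $Y$.

For a message $\tau$ with $\Pr[\Pi(Y)=\tau]>0$, define
\[
\pi_i^\tau(u)=\frac{f_i(\tau,u)}{\sum_{u'\in V}f_i(\tau,u')}.
\]
Given $\Pi(Y)=\tau$, the values $Y_i$ are independent with laws $\pi_i^\tau$. Put
\[
L_i=v\,\pi_i^{\Pi(X)}(X_i),\qquad L_i'=v\,\pi_i^{\Pi(Y)}(Y_i).
\]
Both are positive almost surely. Given the message $\tau$, the expectation of $1/L_i'$ is the size of the support of $\pi_i^\tau$ divided by $v$. Thus $\E[1/L_i']\le1$, and so $\E[1/L_i]\le2$.

\medskip\noindent\emph{Step 1: most values remain spread out.}
Write $\Pi=\Pi(X)$ and $I_i=I(X_i;\Pi\mid S)$. Given $S$, the values $X_i$ are independent and uniform on the sets $S_i$. Given also $\Pi=\tau$, the law of $X_i$ is $\pi_i^\tau$ conditioned on $S_i$. Therefore
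\[
I_i=\E\log\frac{t\,\pi_i^\Pi(X_i)}{\pi_i^\Pi(S_i)}.
\]
Given $X$, the message is independent of $S$, and $S_i\setminus\{X_i\}$ is a uniformly random $(t-1)$-element subset of the $v-t$ values not used by $X$. Since $t^2\le v$,
\[
\E\big[\pi_i^\Pi(S_i)\mid X,\Pi\big]\le\pi_i^\Pi(X_i)+\frac{t-1}{v-t}\le\pi_i^\Pi(X_i)+\frac tv.
\]
Jensen's inequality now gives
\[
I_i\ge\E\Big[-\log\Big(\frac1t+\frac1{L_i}\Big)\Big].
\]
When $L_i>\sqrt t$, the expression in brackets is at least $\log(\sqrt t/2)\ge\frac14\log t$. It is always at least $-\log(1+1/L_i)$, and $\E\log(1+1/L_i)\le\log3<2$ by Jensen's inequality. Hence $\Pr[L_i>\sqrt t]\le4(I_i+2)/\log t$. Passing from $X$ to $Y$, we get
\begin{equation}\label{eq:spread}
\Pr[L_i'>\sqrt t]\le\frac{4(I_i+2)}{\log t}+\eta.
\end{equation}

\medskip\noindent\emph{Step 2: spread values overlap.}
Fix $\tau$ with $\Pr[\Pi(Y)=\tau]>0$. If $Y_j$ is replaced by $Y_i$, the product form shows that the probability of $\tau$ is multiplied by $v\langle\pi_i^\tau,\pi_j^\tau\rangle$, where the inner product is the usual one on $\mathbb R^V$. Thus
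\[
\Lambda(\tau):=\frac{\Pr[\Pi(Y^*)=\tau]}{\Pr[\Pi(Y)=\tau]}=\frac{v}{t(t-1)}\sum_{i\ne j}\langle\pi_i^\tau,\pi_j^\tau\rangle.
\]
Let $g_i$ be $\pi_i^\tau$ with all entries larger than $\sqrt t/v$ replaced by zero, and let $\lambda(\tau)=\frac1t\sum_i\|g_i\|_1\in[0,1]$. We have $\|g_i\|_2^2\le\sqrt t/v$. By the Cauchy--Schwarz inequality, $\|\sum_ig_i\|_2^2\ge(t\lambda(\tau))^2/v$. Consequently
\[
\Lambda(\tau)\ge\frac v{t^2}\Big(\Big\|\sum_ig_i\Big\|_2^2-\sum_i\|g_i\|_2^2\Big)\ge\lambda(\tau)^2-\frac1{\sqrt t}\ge1-2\big(1-\lambda(\tau)\big)-\frac1{\sqrt t}.
\]
Now let $\tau$ be distributed as $\Pi(Y)$. Then $\E[1-\lambda(\tau)]=\frac1t\sum_i\Pr[L_i'>\sqrt t]$, so by~\eqref{eq:spread},
\[
\Delta\big(\Pi(Y),\Pi(Y^*)\big)=\E\max\{1-\Lambda(\tau),0\}\le\frac{8J/t+16}{\log t}+2\eta+\frac1{\sqrt t}.
\]
Replacing $Y$ and $Y^*$ by $X$ and $X^*$ adds at most $2\eta$. For $t\ge16$ we have $4\eta\le8/t\le2/\log t$ and $1/\sqrt t\le1/\log t$, which gives the stated bound.
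\end{proof}

\end{document}
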